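\documentclass[twocolumn,amssymb,amsmath,nofootinbib,aps,prl]{revtex4}
\begin{document}

\title{Exact Criterion for Interaction-Driven Topological Superfluidity\\
in One-Dimensional Fermi Gases with Spin-Orbit Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, without a mean-field approximation, which spin-independent
finite-range interactions can make a spin-orbit-coupled chain topological
when its $s$-wave pairing field, of minimum value $\Delta$, exceeds the
Zeeman field $|V_Z|$. This is possible if and only if the Fourier transform
$\hat g(q)$ of the interaction is positive somewhere. If $\hat g\le0$, every
state of odd fermion parity lies at least $\Delta-|V_Z|$ above the ground
state, at any coupling and for any disorder or boundary. Otherwise, for every
$0<\Delta<\frac1{4\pi}\int\max(\hat g,0)\,dq$, we construct a gapped periodic
chain with a Majorana Kramers pair at each end when $V_Z=0$, and with a single
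Majorana fermion at each end when $V_Z\ne0$. Purely attractive
nearest-neighbor interactions are therefore sufficient, so repulsion in real
space is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Much of the interest in topological phases of paired fermions comes from
their Majorana zero modes. Read and Green found these modes in vortices of a
$p$-wave state \cite{RG}, and Kitaev found them at the ends of a chain
\cite{Kitaev}. A spin-orbit-coupled wire with $s$-wave pairing can carry one
at each end once the Zeeman energy exceeds the pairing energy \cite{wire}. A
time-reversal-invariant wire with sign-changing pairing can carry a Kramers
pair of them \cite{WL}. Ultracold atoms offer synthetic spin-orbit coupling
\cite{Lin}, and a molecular condensate can supply a pairing field
\cite{Jiang}.

Yan, Yang and Wan \cite{YYW} proposed to obtain both kinds of end mode from
attraction between neighboring lattice sites. In mean-field theory they found
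Kramers pairs when the chemical potential and the spin-orbit strength satisfy
$|\mu|<\alpha_R$, and single Majorana fermions in a Zeeman field. An isolated
one-dimensional superfluid has gapless phase fluctuations. What remains of
the mean-field picture there has been studied by field theory and numerics
\cite{FLNF,KB} and in special solvable models \cite{solv}. With a pairing
field a true gap is possible, and one can ask which interactions make that
gap topological.

The known answers are partial. Haim, Berg, Flensberg and Oreg \cite{nogo}
proved that noninteracting fermions coupled to a conventional superconductor
never form the time-reversal-invariant topological phase. Mean-field,
renormalization-group and numerical studies show that repulsion can evade this
theorem \cite{rep,review} and can lower the Zeeman threshold \cite{SASF}.
Within BCS and Eliashberg theory, phonon-mediated attraction alone does not
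favor the topological phase \cite{phonon}. These results suggest that
repulsion is necessary, whereas Ref.~\cite{YYW} uses attraction only.

In this article, we give a necessary and sufficient condition for the exact
many-body problem. What matters is the sign of the interaction in momentum
space. Theorem 1 extends the no-go theorem to attraction of arbitrary
strength and range, and to Zeeman fields. Theorem 2 proves the converse for
every other finite-range interaction, including that of Ref.~\cite{YYW}. The
converse uses an external pairing field and a superlattice adapted to the
interaction.

The proof of Theorem 1 combines Wei's contraction semigroups \cite{Wei} with
the strategy of Vafa and Witten \cite{VW}, who bound fermion propagation in
each background field and then average with a positive weight. A recent
Lee--Yang theorem for fermions \cite{LY} treats attractive Hubbard models with
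spin-orbit coupling, and we claim no novelty for the special case of on-site
attraction. The construction for Theorem 2 gives rigorous form to the
sign-reversal mechanism of Refs.~\cite{rep}.

\section{Model Study}

We consider spin-$\frac12$ fermions on $L$ sites, with
\begin{equation}
H=H_t+H_\Delta+H_I+H_Z ,\label{H}
\end{equation}
where
\begin{align}
H_t&=\sum_{x,y,\alpha,\beta}\psi^\dagger_{x\alpha}h_{x\alpha,y\beta}
\psi_{y\beta},\nonumber\\
H_\Delta&=-\sum_x\Delta_x(\psi^\dagger_{x\uparrow}
\psi^\dagger_{x\downarrow}+{\rm h.c.}),\nonumber\\
H_I&=\frac12\sum_{x,y,\alpha,\beta}g_{xy}\,\psi^\dagger_{x\alpha}
\psi^\dagger_{y\beta}\psi_{y\beta}\psi_{x\alpha},\nonumber\\
H_Z&=V_Z\sum_x(n_{x\uparrow}-n_{x\downarrow}).
\end{align}
The Hermitian matrix $h$ contains hopping, spin-orbit coupling and
potentials, and is invariant under time reversal $\mathcal T$. When
$V_Z\neq0$ we also require $h$ to be real, as it is for the Rashba term
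$i\alpha_R\sigma_y$. Thus $H$ always has an antiunitary symmetry $\Theta$. It
is $\mathcal T$ for $V_Z=0$ and complex conjugation otherwise. The pairing
field is nonnegative, and we write $\Delta=\min_x\Delta_x$.

The matrix $g_{xy}$ is real and symmetric. For a finite-range potential
$g_{xy}=g(x-y)$ on a chain, define $\hat g(q)=\sum_rg(r)e^{iqr}$ and
\begin{equation}
\Delta_*=\frac1{4\pi}\int_{-\pi}^{\pi}\max\{\hat g(q),0\}\,dq .
\end{equation}
If $\Delta_*=0$, then $g_{xy}$ is negative semidefinite on every segment and
ring.

In the Nambu basis $\Psi=(\psi_\uparrow,\psi_\downarrow,
\psi^\dagger_\downarrow,-\psi^\dagger_\uparrow)^{\rm T}$, the quadratic part
$H_2=H-H_I$ equals $\frac12\Psi^\dagger\mathcal H\Psi$ plus a constant, with
\begin{equation}
\mathcal H=h\tau_z+V_Z\sigma_z-\hat\Delta\tau_x,\qquad
\hat\Delta={\rm diag}(\Delta_x).
\end{equation}

Let $E_{\rm even}$ and $E_{\rm odd}$ be the lowest energies in the two sectors
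of fermion parity. Majorana end modes, whether single or in Kramers pairs,
make $E_{\rm odd}-E_{\rm even}$ tend to zero on long open chains. We write
$O(\ell^{-\infty})$ for a quantity that decays faster than every power of
$\ell$.

We use two established results.

\emph{Stability of the gap} \cite{DFPR}. On an open chain let the $H_i\ge0$ be
copies of one on-site operator with a unique zero-energy state and a gap of at
least 1. Let $\Phi_i$ act on sites $i,i+1$ and satisfy
\begin{equation}
\pm\Phi_i\le a\,(H_i+H_{i+1}+1).\label{form}
\end{equation}
There is $a_0>0$ such that, for $a\le a_0$ and every length,
$\sum_i(H_i+\Phi_i)$ has a unique ground state and a gap of at least
$\frac12$. The estimates in Ref.~\cite{DFPR} use only these normalized bounds,
so $a_0$ is independent of $H_i$ and $\Phi_i$. See also Ref.~\cite{Yar}.

\emph{Spectral flow} \cite{flow}. Let $H(s)$, $0\le s\le1$, be a smooth family
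of even, finite-range Hamiltonians whose lowest group of levels is uniformly
separated from the rest. The corresponding spectral subspace is transported by
the unitary $S(s)$ that solves $S'=iDS$, $S(0)=1$, where
\begin{equation}
D(s)=\int w(t)\,e^{iH(s)t}H'(s)e^{-iH(s)t}\,dt .\label{flow}
\end{equation}
Here $w$ is real, odd and integrable, and decays faster than any power.
Conjugation by $S$ spreads a local operator with tails that also decay faster
than any power, uniformly in the length.

\section{Results and Discussions}

First, we consider interactions that are attractive at every momentum.

\medskip\noindent\textbf{Theorem 1.}
\emph{Let $g_{xy}$ be negative semidefinite and let $m=\Delta-|V_Z|>0$. Then,
on any finite lattice in any dimension,}
\begin{equation}
E_{\rm odd}-E_{\rm even}\ge\Delta-|V_Z| .\label{bound}
\end{equation}

\noindent\emph{Proof.} Write $H_I=\frac12\sum g_{xy}n_xn_y-\frac12\sum
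g_{xx}n_x$, where $n_x=n_{x\uparrow}+n_{x\downarrow}$, and absorb the last
term into $h$. The Trotter formula and a Hubbard--Stratonovich transformation
give $e^{-\beta H}=\lim_{r\to\infty}\mathbb E\,\mathcal U$, with
\begin{equation}
\mathcal U=\prod_{l=1}^r e^{-\beta H_2/r}\,e^{-\sum_x\theta_{lx}n_x}.
\end{equation}
The vectors $\theta_l$ are independent, real, centered Gaussians with
covariance $-\beta g/r$. We study one fixed field $\theta$. On operators
linear in the fermions, $\mathcal U(\Psi^\dagger v)\mathcal
U^{-1}=\Psi^\dagger\mathcal Mv$, where
\begin{equation}
\mathcal M=\prod_{l=1}^r e^{-\beta\mathcal H/r}e^{-\theta_l\tau_z}.
\end{equation}

(i) \emph{The spectrum of $\mathcal M$ avoids an annulus.} Follow the
quantity $F=\langle v,\tau_xv\rangle$ as the factors of $\mathcal M$ act on a
vector $v$. The factors $e^{-\theta_l\tau_z}$ leave $F$ unchanged, because
$\tau_z$ anticommutes with $\tau_x$. During the other steps
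$\dot v=-\mathcal Hv$, and
\begin{equation}
\dot F=2\langle v,(\hat\Delta-V_Z\sigma_z\tau_x)v\rangle
\ge2m\|v\|^2\ge2m|F| .
\end{equation}
If $\mathcal Mv=\lambda v$ with $v\ne0$, the final value of $F$ is
$|\lambda|^2$ times its initial value. Since $F$ increases strictly, the
initial value is nonzero. If it is positive, integration gives
$|\lambda|\ge e^{\beta m}$. If it is negative, $F$ stays negative and
$|\lambda|\le e^{-\beta m}$.

(ii) \emph{The spectrum of $\mathcal U$.} Let $\mathcal V_<$ and
$\mathcal V_>$ be the spaces of linear fermion operators that belong to the
parts of the spectrum inside and outside the unit circle. Conjugation
preserves anticommutators. Hence any two elements of the same space
anticommute, and each space has dimension $2L$. We may use $\mathcal V_<$ as
creation operators and $\mathcal V_>$ as annihilation operators, although
they need not be adjoints of each other.

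The vector $\Omega$ annihilated by $\mathcal V_>$ is unique up to a factor. It
therefore has definite parity and satisfies $\mathcal U\Omega=A\Omega$ with
$A\ne0$. Acting on $\Omega$ with $\mathcal V_<$ generates the Fock space, so
the eigenvalues of $\mathcal U$ are
\begin{equation}
A\prod_{i\in J}\lambda_i,\qquad J\subset\{1,\dots,2L\},\quad
|\lambda_i|\le e^{-\beta m}.\label{spec}
\end{equation}
The parity of such a level is $(-1)^{|J|}$ times that of $\Omega$.

(iii) \emph{$A$ is positive and $\Omega$ is even.} By Eq.~(\ref{spec}), $A$ is
simple and is the only eigenvalue of largest modulus. Since $\Theta$ commutes
with $\mathcal U$, $A$ is real. Now scale $h$, $V_Z$ and $\theta$ continuously
to zero. Steps (i) and (ii) hold throughout, so neither the sign of $A$ nor
the parity of $\Omega$ can change. At the endpoint
$\mathcal U=e^{-\beta H_\Delta}$, for which $A>0$ and $\Omega$ is even.

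Put $y=(1+e^{-\beta m})^{2L}-1$, and take $\beta$ so large that $y<1$. The
traces of $\mathcal U$ over the two parity sectors are real, and
Eq.~(\ref{spec}) gives
\begin{equation}
|{\rm Tr}_{\rm odd}\,\mathcal U|\le Ay,\qquad
{\rm Tr}_{\rm even}\,\mathcal U\ge A(1-y).
\end{equation}
Averaging over $\theta$ and letting $r\to\infty$, we obtain
\begin{equation}
e^{-\beta E_{\rm odd}}\le\frac{y}{1-y}\,4^Le^{-\beta E_{\rm even}}.
\end{equation}
As $\beta\to\infty$, $y\sim2Le^{-\beta m}$, which proves
Eq.~(\ref{bound}). \hfill$\square$

\medskip
Equality holds for $h=g=0$. For $V_Z=0$ the bound excludes Majorana Kramers
pairs at any end or defect. For $V_Z\neq0$ it shows that such attraction
cannot bring the threshold for single Majorana fermions below
$|V_Z|=\Delta$. If some $\Delta_x$ vanish and $V_Z=0$, it still excludes any
Majorana phase that survives a weak additional uniform pairing field.

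The bound cannot be extended to even excitations. For example, take $h=0$ and
the negative semidefinite interaction $-\frac J2\sum_x(n_x-n_{x+1})^2$. The
sector without singly occupied sites is an Ising chain in the transverse field
$\Delta$, and it is critical at $\Delta=J$.

The argument also applies to an isolated gas, where $\Delta_x=0$. There the
time-reversal-invariant topological superfluid \cite{KB} is recognized by the
parity string $P_I=(-1)^{\sum_{x\in I}n_x}$ on a long interval $I$. Strings
with $\mathcal T$-odd end operators have long-range order, while those with
$\mathcal T$-even end operators decay \cite{string}. The following inequality
rules out this pattern.

\medskip\noindent\textbf{Proposition.}
\emph{Let $g_{xy}$ be negative semidefinite, $V_Z=0$ and $\Delta_x\ge0$. To
every Hermitian, parity-even, $\mathcal T$-odd local operator $O$ one can
assign a Hermitian, parity-even, $\mathcal T$-even operator $O^+$ on the same
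sites, independent of $H$ and $I$, such that}
\begin{equation}
|\langle O_1P_IO_2\rangle|\le\langle O_1^+P_IO_2^+\rangle\label{str}
\end{equation}
\emph{in the grand-canonical state at every temperature, and hence in its
zero-temperature limit.}

\medskip\noindent\emph{Proof.} Let $\mathcal S$ be the set of products of
operators $e^{-B}$, where
\[
B=\psi^\dagger(h'+iZ')\psi-\sum_x\Delta'_x
(\psi^\dagger_{x\uparrow}\psi^\dagger_{x\downarrow}+{\rm h.c.}).
\]
Here $h'$ is Hermitian and $\mathcal T$-even, $Z'$ is Hermitian and
$\mathcal T$-odd, and $\Delta'_x\ge0$. Each $G\in\mathcal S$ commutes with
$\mathcal T$, and $G^\dagger\in\mathcal S$. Also
$P_I=\exp[i\pi\sum_{x\in I}(n_{x\uparrow}-n_{x\downarrow})]\in\mathcal S$.

The Nambu matrix of $B$ is $h'\tau_z+iZ'-\hat\Delta'\tau_x$, so these factors
never decrease $F$. For $\Delta>0$, steps (i) and (ii) therefore give
${\rm Tr}(G\mathcal U)=A\prod_i(1+\lambda_i)$ with all $|\lambda_i|<1$. This
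trace is real and nonzero, and it is positive by the deformation in step
(iii). Averaging, and then taking a limit if $\Delta=0$, gives
$\langle G\rangle\ge0$ for all $G\in\mathcal S$.

The complex span of the elements of $\mathcal S$ supported on a set $X$ is an
algebra that contains every $B$ on $X$. It thus contains all number-conserving
bilinears and, through commutators, all pairing bilinears. It is therefore the
whole even algebra of $X$, and we can write $O=\sum_kc_kG_k$. The linear map
$O\mapsto\mathcal TO^\dagger\mathcal T^{-1}$ sends $O$ to $-O$ and $G_k$ to
$G_k^\dagger$. Hence $O=\frac12\sum_kc_k(G_k-G_k^\dagger)$. With
$O^+=\frac12\sum_k|c_k|(G_k+G_k^\dagger)$, Eq.~(\ref{str}) follows term by
term. \hfill$\square$

\medskip
Second, we show that every remaining finite-range interaction can produce both
topological phases. Let $\nu=2$ in the time-reversal-invariant case $V_Z=0$,
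and let $\nu=1$ in the time-reversal-breaking case $V_Z\ne0$.

\medskip\noindent\textbf{Theorem 2.}
\emph{Let $g$ have finite range, let $0<\Delta<\Delta_*$, and let $V_Z$ be
arbitrary. There are a real, periodic, finite-range, $\mathcal T$-invariant
$h$, a periodic field $\Delta_x$ with minimum $\Delta$, and an $\epsilon>0$
such that the following holds for every large even number $\ell$ of cells.}

\emph{(a) On the ring, $H$ has a unique ground state and a gap of at least
$\epsilon$.}

\emph{(b) On the open chain, with $h$ modified only at the ends, the lowest
$2^\nu$ levels are split by $O(\ell^{-\infty})$ and lie at least $\epsilon/2$
below all others. Half of them have each parity. There are $\nu$ Majorana
operators at each end, localized up to tails that decay faster than any power,
which generate all operators on these states.}

\medskip\noindent\emph{Proof.} We use three parameters, chosen in this order:
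a small energy $\epsilon$, a large integer $M$ exceeding the range of $g$, and
a large energy $K$.

(i) \emph{Orbitals.} Each period begins with a core of $M$ consecutive sites.
Let $\mathcal I$ be the set of nonzero momenta $k\in\frac{2\pi}M\mathbb Z$,
taken modulo $2\pi$, with $\hat g(k)>0$. Let $\Pi$ project onto the
corresponding plane waves on the core. Since $\mathcal I=-\mathcal I$, its
range has a real orthonormal basis $\phi_1,\dots,\phi_p$. These orbitals are
orthogonal to the constant function.

The core is followed by $p$ auxiliary sites $s_1,\dots,s_p$ and two bridge
sites $b,b'$. In period $j$ put
$|b_j^\pm\rangle=(|b_j\rangle\pm|b_j'\rangle)/\sqrt2$. We call \emph{cell} $j$
the span of core $j$, its auxiliary sites, $|b_j^+\rangle$ and
$|b_{j-1}^-\rangle$. Different cells are orthogonal. With $N=M+2$, define in
each cell the \emph{slow} orbital
\begin{equation}
|u_j\rangle=\frac1{\sqrt N}\Big(\sum_{x\in{\rm core}\,j}|x\rangle
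+|b_j^+\rangle+|b_{j-1}^-\rangle\Big),
\end{equation}
with annihilation operators $d_{j\sigma}$. All orbitals orthogonal to the
$u_j$ are called \emph{fast}. The open chain has $\ell$ cores and $\ell+1$
bridges, and its two leftover bridge orbitals are counted as fast orbitals of
the end cells.

(ii) \emph{The fast modes.} For each pair of orbitals $(\phi_a,s_a)$ take
\begin{equation}
K\Big[\kappa\sum_\sigma\phi^\dagger_{a\sigma}s_{a\sigma}
-s^\dagger_{a\uparrow}s^\dagger_{a\downarrow}+{\rm h.c.}\Big],\label{fast}
\end{equation}
with $\kappa>0$ to be fixed below. Give every other fast orbital the energy
$K$, and call the sum of these terms $H_f$.

The quasiparticle energies of Eq.~(\ref{fast}) are $K$ times the singular
values of the matrix
\begin{equation}
\begin{pmatrix}0&\kappa\\\kappa&i\end{pmatrix}
=Q\,\frac1{\sqrt{1+4\kappa^2}}
\begin{pmatrix}2\kappa^2&i\kappa\\-i\kappa&1+2\kappa^2\end{pmatrix},
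\end{equation}
whose real and imaginary parts are the hopping and the pairing. The last
factor is positive definite, and the unitary factor is
\[
Q=\frac1{\sqrt{1+4\kappa^2}}\begin{pmatrix}i&2\kappa\\2\kappa&i\end{pmatrix}.
\]
The ground-state pair amplitudes are the entries of $\frac12{\rm Im}\,Q$.

Thus $H_f$ has a gap $cK$ with $c=c(\kappa)>0$. Its vacuum is a real,
$\mathcal T$-invariant Gaussian state and a product over cells. For $x,y$ in
the same core, the fast pair amplitude is
\begin{equation}
\langle\psi_{y\downarrow}\psi_{x\uparrow}\rangle_f=f\,\Pi_{xy},\qquad
f=\frac1{2\sqrt{1+4\kappa^2}} .\label{F}
\end{equation}
It vanishes between different cores and whenever a bridge site is involved.

(iii) \emph{The interaction seen by the slow modes.} A bar will denote the
expectation over the fast vacuum, which leaves an operator on the slow modes.
Wick's theorem gives
\begin{equation}
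\overline{H_I}={\rm const}+H_{\rm HF}
+\delta\sum_j(d^\dagger_{j\uparrow}d^\dagger_{j\downarrow}+{\rm h.c.})+R .
\label{HIbar}
\end{equation}
The term $H_{\rm HF}$ is quadratic, number conserving, real and
$\mathcal T$-invariant. The term $R$ is $H_I$ with every fermion operator
replaced by its slow part. Those parts have norm at most $N^{-1/2}$ and are
nonzero on only $N$ sites per period. The terms of $R$ in one period therefore
have total norm at most $2\sum_r|g(r)|/N$.

By Eq.~(\ref{F}), the induced pairing is
\begin{align}
\delta&=\frac fN\sum_{x,y\in{\rm core}}g(x-y)\Pi_{xy}\nonumber\\
&=\frac fN\sum_{k\in\mathcal I}\sum_rg(r)\Big(1-\frac{|r|}M\Big)\cos kr .
\end{align}
Hence $\delta/f\to2\Delta_*$ as $M\to\infty$. Note that $\delta>0$ enters
Eq.~(\ref{HIbar}) with the sign opposite to that of the applied field. Take
$2\epsilon<\Delta_*-\Delta$. Since $f$ ranges over $(0,\frac12)$, for every
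large $M$ we can choose $\kappa$ so that
\begin{equation}
\delta=\Delta+2\epsilon .\label{tune}
\end{equation}

(iv) \emph{The Hamiltonian.} Let $\Delta_x=\Delta+K$ on the auxiliary sites,
$\Delta_x=\Delta+2N\epsilon$ on the sites $b_j$, and $\Delta_x=\Delta$
elsewhere. Let $H_t$ be the number-conserving part of $H_f$ plus
\begin{multline}
-\epsilon\sum_j(d^\dagger_{j\uparrow}d_{j+1\downarrow}
-d^\dagger_{j\downarrow}d_{j+1\uparrow}+{\rm h.c.})\\
-V_Z\sum_{j,\sigma}(-1)^jd^\dagger_{j\sigma}d_{j\sigma}-H_{\rm HF}.
\label{Ht}
\end{multline}
This $H_t$ is real, periodic, of finite range and $\mathcal T$-invariant. On
the open chain $H_{\rm HF}$ differs from its ring value only at the ends. We
now have $H=H_f+W$, where $W$ is independent of $K$ and is a sum of terms
$W_j$ on pairs of neighboring cells.

The slow part of $\psi_{b_j\sigma}$ is
$(d_{j\sigma}+d_{j+1\sigma})/\sqrt{2N}$. The additional field on $b_j$
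therefore contributes
\[
-\epsilon(d^\dagger_{j\uparrow}+d^\dagger_{j+1\uparrow})
(d^\dagger_{j\downarrow}+d^\dagger_{j+1\downarrow})+{\rm h.c.}
\]
to $\overline W$. The total coefficient of
$d^\dagger_{j\uparrow}d^\dagger_{j\downarrow}$ is
$\delta-\Delta-2\epsilon=0$, also in the end cells. The pairing between cells
combines with the Rashba term in Eq.~(\ref{Ht}). In terms of the Majorana
operators $\gamma=d+d^\dagger$ and $\eta=i(d^\dagger-d)$, with $\sigma=\pm1$,
the result is
\begin{multline}
\overline W={\rm const}+\epsilon\sum_{j,\sigma}
i\sigma\,\eta_{j,\sigma}\gamma_{j+1,-\sigma}\\
+V_Z\sum_{j,\sigma}[\sigma-(-1)^j]\,d^\dagger_{j\sigma}d_{j\sigma}+R .
\label{Wbar}
\end{multline}
The first sum consists of commuting Majorana dimers with gap $2\epsilon$. It
is the mean-field Hamiltonian of Ref.~\cite{YYW} at $t=\mu=0$ and
$\alpha_R=\Delta_0=2\epsilon$, up to sign conventions. It splits into two
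Kitaev chains: chain A with $\sigma=(-1)^j$, and chain B with
$\sigma=-(-1)^j$.

For $V_Z=0$, let $H_0$ be $H_f$ plus all the dimers. For $V_Z\neq0$, the
second sum in Eq.~(\ref{Wbar}) vanishes on chain A and gives each mode of
chain B the gap $2|V_Z|$. In that case take $\epsilon<|V_Z|$, and let $H_0$ be
$H_f$ plus this sum plus the dimers of chain A. In both cases $H_0$ describes
independent fermion modes, with energies at least $2\epsilon$ once $K$ is
large. On the open chain it also leaves $\nu$ unpaired Majorana operators at
each end.

(v) \emph{The remainder is small.} Up to a constant, $H-H_0$ consists of the
terms $W_j-\overline{W_j}$, the quartic term $R$ and, for $V_Z\ne0$, the dimers
of chain B. Suppose that a Hermitian $Y$ obeys $P_0YP_0=0$ for a projector
$P_0$, and that $1-P_0\le H_{\rm loc}/\Gamma$. From
$Y=(1-P_0)Y+P_0Y(1-P_0)$ we get
$|\langle Y\rangle|\le2\|Y\|(\langle H_{\rm loc}\rangle/\Gamma)^{1/2}$, and so
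\begin{equation}
\pm Y\le\frac{\|Y\|}{\sqrt{2\epsilon\Gamma}}\,(H_{\rm loc}+2\epsilon).
\end{equation}
We take $H_{\rm loc}$ to be the local excitation energy in $H_0$. The estimate
applies to $W_j-\overline{W_j}$ with $P_0$ the local fast vacuum and
$\Gamma=cK$. It applies to a dimer of chain B with $P_0$ the ground state of
its two modes and $\Gamma=2|V_Z|$.

Now measure energies in units of $2\epsilon$. Group the modes of $H_0$ into
blocks of three to five cells, and fold the ring or the open chain in half.
This gives an open chain of blocks with nearest-neighbor perturbations. In the
open geometry both physical ends lie in the first block. Decoupled modes can
be added to make all blocks alike. The perturbations are even, so they remain
local after a Jordan--Wigner transformation along the folded chain. They
satisfy Eq.~(\ref{form}) with
\begin{equation}
a\le C\sqrt{\frac{\epsilon}{|V_Z|}}+\frac{C}{M\epsilon}
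+\frac{C_{M,\epsilon}}{\sqrt K},
\end{equation}
where $C$ is independent of $\epsilon,M,K$, and the first term is absent for
$V_Z=0$. Choosing $\epsilon$, $M$ and $K$ in turn, we make
$a\le\min(a_0,\frac1{28})$. The stability theorem then proves part (a).

(vi) \emph{The gap of the open chain.} Write $H=H_b+V_e$, where $V_e$ collects
the perturbations that act on the two end cells. It obeys
$\pm V_e\le a(H_1+1)$, with $H_1$ the unperturbed Hamiltonian of the first
block. The operator $H_b$ contains no unpaired Majorana operator. By the
stability theorem it has a gap of at least $\frac12$ above a $2^\nu$-fold
ground space $\mathcal K_0$, of energy $E_b$. The $2\nu$ unpaired Majorana
operators generate all operators on $\mathcal K_0$.

To control $V_e$, let $H^{(k)}$ be the part of $H_b$ on the blocks $i\ge k$,
with ground energy $E^{(k)}$. We claim that
\begin{equation}
H_k\le2(H^{(k)}-E^{(k)})+2 .\label{ind}
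\end{equation}
This is clear for the last block. If it holds for $k+1$, a product trial state
gives $E^{(k)}\le E^{(k+1)}+3a$. Equations (\ref{form}) and (\ref{ind}) then
give
\begin{align*}
H^{(k)}&\ge(1-a)H_k-a-aH_{k+1}+H^{(k+1)}\\
&\ge(1-a)H_k-3a+E^{(k+1)}\\
&\ge(1-a)H_k-6a+E^{(k)} ,
\end{align*}
which proves the claim.

Consequently $\pm V_e\le a[2(H_b-E_b)+3]$. By the min-max principle, for
$0\le s\le1$ the lowest $2^\nu$ levels of $H_b+sV_e-E_b$ lie in $[-3a,3a]$.
All other levels are at least $\frac12-4a$. The separation is thus at least
$\frac14$, which is $\epsilon/2$ in the original units.

(vii) \emph{The end modes.} Let $S=S(1)$ be the spectral flow of $H_b+sV_e$.
The low-energy space of $H$ is $\mathcal K=S\mathcal K_0$. Conjugating the
unpaired Majorana operators by $S$ gives exact Majorana operators $\lambda_i$
and $\rho_i$, $1\le i\le\nu$, localized at the left and right ends. They
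preserve $\mathcal K$ and generate all operators on it. Since they are odd,
half of $\mathcal K$ has each parity.

Up to an error $O(\ell^{-\infty})$, the odd operators $[H,\lambda_i]$ and
$\rho_j$ are supported on opposite halves of the chain. Hence
\begin{equation}
\|\{[H,\lambda_i],\rho_j\}\|=O(\ell^{-\infty}).\label{dc}
\end{equation}
Expand the restriction of $H$ to $\mathcal K$ in even Majorana monomials $X$.
The map $X\mapsto\{[X,\lambda_i],\rho_j\}$ gives $4X\lambda_i\rho_j$ if $X$
contains both $\lambda_i$ and $\rho_j$, and zero otherwise. By
Eq.~(\ref{dc}), every monomial that involves both ends has a coefficient
$O(\ell^{-\infty})$. For $\nu=1$ only the constant remains.

For $\nu=2$ there remain also $i\lambda_1\lambda_2$ and $i\rho_1\rho_2$. These
are the images under $S$ of $i\gamma_{1\uparrow}\gamma_{1\downarrow}$ and
$i\eta_{\ell\uparrow}\eta_{\ell\downarrow}$, which are $\mathcal T$-odd.
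Both $H_b$ and $V_e$ are $\mathcal T$-invariant and $w$ is odd, so
Eq.~(\ref{flow}) shows that $S$ commutes with $\mathcal T$. The two
coefficients therefore vanish. This proves part (b). \hfill$\square$

\medskip
The proof also works with $H-H_0$ multiplied by any number in $[0,1]$. The
interacting chain is thus connected to the free topological chain $H_0$
without closing the bulk gap or breaking $\Theta$. The conclusions also survive
any sufficiently weak even perturbation of fixed range, including disorder,
provided it respects $\mathcal T$ when $\nu=2$. Such a perturbation only
increases $a$ slightly.

Together the two theorems give the criterion. \emph{A finite-range potential
$g$ admits a chain of the form (\ref{H}) with $\Delta>|V_Z|$ and Majorana end
modes if and only if $\hat g(q)>0$ for some $q$.}

As an example, take an on-site coupling $U$ and a nearest-neighbor coupling
$g_1$, so that $\hat g(q)=U+2g_1\cos q$. Majorana end modes below the Zeeman
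threshold are possible exactly when
\begin{equation}
U>-2|g_1| .
\end{equation}
For Hubbard repulsion alone, $\Delta_*=U/2$. For the interaction of
Ref.~\cite{YYW}, which has $U=0$ and $g_1<0$,
\begin{equation}
\Delta_*=|g_1|/\pi .
\end{equation}
This purely attractive interaction therefore yields Majorana Kramers pairs in
the exact ground state. It also yields single Majorana fermions at arbitrarily
small nonzero values of $|V_Z|/\Delta$. Conversely, when $U\le-2g_1<0$ the
interaction is repulsive between neighbors, yet no band structure produces
either phase with $\Delta>|V_Z|$.

\section{Conclusions}

We have classified the spin-independent finite-range interactions that can
make a conventionally paired, spin-orbit-coupled chain topological below the
Zeeman threshold. If $\hat g\le0$, the parity gap is at least $\Delta-|V_Z|$ at
every coupling, and the string order of the time-reversal-invariant phase is
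excluded even without a pairing field. Every other interaction, however weak,
supports both gapped Majorana phases in a suitable lattice. In particular,
nearest-neighbor attraction can produce in the exact ground state the two
phases that Ref.~\cite{YYW} obtained in mean-field theory.

The existence result has limits. It uses a site-dependent pairing field and
hopping that extends over a superlattice period, and we have not estimated how
large that period must be. It does not decide the phase diagram of the uniform,
number-conserving chain of Ref.~\cite{YYW}. When $\Delta_*>0$, it also remains
open whether $\Delta_*$ is the largest pairing field that the interaction can
overcome.

\end{document}
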